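\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KPM}{\mathsf{KPM}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\RFN}{\mathrm{RFN}_{\Pi^0_2}(\KPM)}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ns}{\mathbin{\#}}

\title{Descending sequences in the Mahlo hydra game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T. Arai's theorem that the termination of his hydra game is equivalent, over elementary arithmetic, to the 1-consistency of $\KPM$. The hydra follows a descending sequence of ordinal diagrams directly, and no derivations are rewritten. One rule needs a side condition, without which the game has an infinite play.
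\end{abstract}

\section{Introduction}

Ordinal analyses of $\KPM$, the theory of a recursively Mahlo universe, are due to Rathjen \cite{Rathjen}, Buchholz \cite{BuchholzM} and Arai \cite{od,pt}. It is natural to ask for a combinatorial statement that marks the limit of this theory, as the hydra games of Kirby and Paris \cite{KP} and Buchholz \cite{BuchholzH} do for $\mathsf{PA}$ and $(\Pi^1_1\text{-CA})+\mathrm{BI}$. Arai \cite{hydra} designed such a game for $\KPM$.

A position consists of a finite labelled tree $H$, the hydra, and a finite set $lb$ of available labels. Moves act on the right end of $H$ and may choose labels from $lb$. Two moves, the productions, create a label and add it to $lb$. Let $F[H,lb]$ be the greatest length of a play from $(H,lb)$, and let $H+n$ be $H$ with $n$ trivial summands appended. We prove the following form of \cite[Theorem 1.1]{hydra}.

\begin{theorem}\label{main}
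The game of Definition \ref{moves} has these properties.
\begin{enumerate}
\item If $f$ is provably total recursive in $\KPM$, there is a hydra $H_0$ with $f(n)<F[H_0+n,\emptyset]$ for all $n$.
\item For any hydra $H_0$ and finite set $lb_0$ of labels, $\KPM$ proves that the recursive function $n\mapsto F[H_0+n,lb_0]$ is total.
\item Elementary arithmetic $\EA$ proves $\forall H_0\,F[H_0,\emptyset]{\downarrow}\leftrightarrow\RFN$.
\end{enumerate}
\end{theorem}

A correction to the rules is unavoidable. As printed in \cite{hydra}, the second production admits an infinite play (Proposition \ref{loop}), so parts 2 and 3 are false for the literal rules. We allow this production only when it lowers the associated ordinal diagram. This removes only moves for which the termination lemma \cite[Lemma 3.1]{hydra} fails. Our lower bound uses just the simplest instance of the rule. It therefore also holds for the literal game, and for any other repair that keeps this instance.

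The lower bound in \cite{hydra} has two stages. First, the ordinal analysis \cite{pt} and the wellfoundedness proof \cite{wf1} reduce $\KPM$ to a theory of non-monotonic inductive definitions. Second, a new cut elimination for that theory is matched step by step with the game. We keep the ordinal analysis as our input and dispense with the intermediate theory and its cut elimination. The point is that \emph{a label stays available after the part of the hydra that produced it has died}. One fixed hydra can thus copy itself, spend the copies on producing the labels for the next term of a descending sequence, and step down to that term.

The game and its ordinal assignment are Arai's. Stepping down along Cantor normal forms goes back to \cite{KS,KP}, descent recursion is treated in \cite{FS}, and expressing the Veblen function through a collapsing function is a familiar device, cf.\ \cite{RW}.

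Section \ref{game} sets out the game and the counterexample. Section \ref{prov} proves termination. In Section \ref{unprov} ordinal diagrams are embedded into the labels, and in Section \ref{sim} the game is made to follow descending sequences.

\section{Hydra game}\label{game}

\begin{definition}[Hydras]
Labels and hydras of sorts $0$ and $1$ are generated together. A hydra of sort $i$ is a finite ordered sum of trees of sort $i$, the empty sum being $0$. Below, $A$ is a label and $\bC$ a finite set of labels.
\begin{enumerate}
\item The trees of sort $0$ are the leaves $1$, $n\cdot m$, $n\cdot *_\omega$, $n\cdot *_\mu$, $n\cdot A$ with $n,m>0$, and $\omega(H)$, $\{\mu\}(H)$, $\{*_\mu\}(H)$, $\{A\}(H)$ with $H$ of sort $0$.
\item The trees of sort $1$ are $1$, $D_{\bC}(H)$ with $H$ of sort $0$, and $\{A\}(H)$, $\varphi_{\bC+n}(H)$ with $H$ of sort $1$, $\bC\ne\emptyset$, $n\ge0$.
\item The labels are the \emph{regular} labels $d_\mu(H)$ with $H$ of sort $0$, and $d_B(H)$ with $B$ a regular label and $H$ of sort $1$. Inside a label, $\{0\}(H)$ is also admitted.
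\end{enumerate}
\end{definition}

We identify a label with its singleton and put $\varphi_\emptyset(H)=H$. The sum of $k$ copies of $H$ is $H\cdot k$, and the sum of $n$ ones is $n$. A term of both sorts takes the sort required by its position, and sort $1$ at the root.

We use the ordinal diagrams $O(\mu)$ of \cite{od} as presented in \cite{hydra}. They are built from $0$ and $\mu$ by sums in normal form, the Veblen function $\varphi\alpha\beta$ without fixed points $(\alpha,\beta<\mu)$, powers $\omega^\alpha$ $(\alpha>\mu)$, and collapses $d_\sigma\alpha$. The subscript $\sigma$ is \emph{regular}, that is, $\mu$ or some $d_\mu\beta$. The letters $\sigma,\tau,\kappa$ range over regular diagrams. We put $\Omega=d_\mu0$ and $1=\varphi00$, and write $|\alpha|$ for length and $\#$ for natural sum. For a set $U$, the formulas $U<\alpha$ and $U\le\alpha$ refer to all members of $U$, and $\alpha\le U$ to some member.

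The set $K_\sigma\alpha$ is empty for $0$ and $\mu$. For sums, $\varphi$-terms and powers it is the union over the immediate subdiagrams. Finally
\[
K_\sigma d_\tau\alpha=
\begin{cases}
\{d_\tau\alpha\}&\text{if }\sigma=\tau\text{ or }\sigma=\mu,\\
K_\sigma\tau\cup K_\sigma\alpha&\text{if }\sigma<\tau,\\
K_\sigma\tau&\text{if }\tau<\sigma<\mu.
\end{cases}
\]
Sums, $\varphi$-terms and powers are compared as usual. The collapses lie below $\mu$, and they and $\mu$ are strongly critical. For $\sigma<\tau$, we have $d_\sigma\alpha<d_\tau\beta$ if $\sigma\le d_\tau\beta$ or $d_\sigma\alpha\le K_\sigma d_\tau\beta$, and the reverse inequality otherwise. For equal subscripts,\footnote{In \cite{hydra} the condition $K_\sigma\alpha<d_\sigma\beta$ is misprinted as $K_\sigma\alpha<\beta$.}
\[
d_\sigma\alpha<d_\sigma\beta\iff d_\sigma\alpha\le K_\sigma\beta\ \text{ or }\ (K_\sigma\alpha<d_\sigma\beta\text{ and }d_\tau\alpha<d_\tau\beta),
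\]
where $\tau>\sigma$ is least with $K_\tau\alpha\cup K_\tau\beta\ne\emptyset$. If there is no such $\tau$, the last inequality is read as $\alpha<\beta$. This is a linear order, and of its collapses we need only the following.
\begin{itemize}
\item[(D1)] $K_\sigma\alpha<d_\sigma\alpha<\sigma$ and $K_\sigma\alpha\le\alpha$.
\item[(D2)] If $\alpha<\sigma$ and $K_\sigma\alpha<d_\sigma\beta$, then $\alpha<d_\sigma\beta$.
\item[(D3)] If $\alpha<\beta$ and $K_\tau\alpha<d_\tau\beta$ for all $\tau\ge\sigma$, then $d_\sigma\alpha<d_\sigma\beta$.
\end{itemize}
The first two are basic properties of ordinal diagrams \cite{od}; cf.\ \cite[Section 2]{wf2}. The third follows from the last display by downward induction on the finitely many relevant $\tau$.

Let $\bar\omega$ be exponentiation without fixed points: $\bar\omega^\alpha$ is $\varphi0\alpha$ for $\alpha<\mu$, $\omega^{\alpha+1}$ for $\mu\le\alpha<\mu+\omega$, and $\omega^\alpha$ otherwise. This is how we read the exponential in the next definition, which \cite{hydra} leaves unspecified at $\mu$.

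\begin{definition}[Values]
The value $o$ of a sum, or of a set of labels, is the natural sum of the values of its members. The leaves $1$, $n\cdot m$, $n\cdot *_\omega$, $n\cdot *_\mu$, $n\cdot A$ have values $1$, $nm$, $\omega$, $\mu$, $o(A)$. With $\beta=o(H)$,
\begin{gather*}
o(\omega(H))=\bar\omega^\beta,\qquad o(\{\mu\}(H))=o(\{*_\mu\}(H))=\mu\ns\beta,\\
o(\{A\}(H))=o(A)\ns1\ns\beta\ \text{ in sort }0,\qquad o(\{A\}(H))=\varphi\,o(A)\,\beta\ \text{ in sort }1,\\
o(\varphi_{\bC+n}(H))=\varphi(o(\bC)+n+1)\beta,\qquad o(D_{\bC}(H))=d_\mu(o(\bC)\ns\beta),\\
o(d_\mu(H))=d_\mu\beta,\qquad o(d_B(H))=d_{o(B)}(o(B)\ns\beta).
\end{gather*}
Labels and hydras are compared by their values.
\end{definition}

\begin{definition}[Moves]\label{moves}
The moves $(H,lb)\to_\ell(K,lb')$ at time $\ell$ are as follows. We write $H\to K$ for them; $lb$ is unchanged unless stated.
\begin{enumerate}
\item[(1)] (Necrosis) $H\to0$ for $H\ne0$; $H\to1$ for $H\ne0,1$; $\{\mu\}(H)\to H$.
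\item[(2)] For $A\in lb$: $n\cdot *_\mu\to n\cdot A+n$, and $n\cdot B\to n\cdot A+n$ if $A<B$. For $m>0$: $n\cdot *_\omega\to n\cdot m$ if $m\le\ell$, and $(n+1)\cdot(m+1)\to(n+1)\cdot m+n$. Also $(n+1)\cdot1\to n$.
\item[(3)] $d(H+1)\to d(H)\cdot k$ for $k\le\ell+1$, where $d$ is $\omega$, $D_{\bC}$, or $\varphi_{C+n}$ with $C$ a label and $n\le\ell$.
\item[(4)] $D_{\bC}(H+1)\to\varphi_{A+n}(D_{\bC}(H)\cdot2)$ for $A\in lb$, $A\le\bC$, $n\le\ell$.
\item[(5)] $\varphi_{C+n}(H+1)\to\varphi_{A+m}(\varphi_{C+n}(H)+\varphi_{\bB}(H))$, with the two summands in either order, for $A\in lb$, $m\le\ell$, $A+m<C+n$, $\bB\subseteq lb$, $\bB<C$.
\item[(6)] $\{*_\mu\}(H)\to\{A\}(H)$ for $A\in lb$.
\item[(7)] $d(K+\{B\}(H))\to\{B\}(d(K+H)\cdot2)$ in three cases: $d=\omega$ and $B$ is $\mu$ or a regular label; $d=\varphi_{A+n}$ with $0<n\le\ell$ and $B\le A$ is a regular label; $d=D_{\bC}$ and $B$ is a label.
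\item[(8)] (Production) $D_{\bC}(K+\{\mu\}(H))\to\varphi_{A+n}(D_{\bC\cup\{A\}}(K+H)\cdot2)$, adding $A=d_\mu(K+\{B\}(H))$ to $lb$. Here $n\le\ell$, and $B\in lb\cup\{0\}$ is smaller than the left side.
\item[(9)] (Production) $e(\{B\}(H))\to\varphi_{A+n}(\varphi_A(e(H))\cdot2)$, adding $A=d_B(\{C\}(e(H)))$ to $lb$. Here $H$ has sort $1$, $B$ is a regular label, $C\in lb\cup\{0\}$, $C<B$ and $n\le\ell$. The context $e$ is composed of operations $K+(\cdot)$, $\varphi_{C_0+m}$, $\varphi_{\bC}$, whose subscript labels lie in $lb$ and below $B$. We require:
\[
\text{the right side has a smaller value than the left side.}\tag{$\dagger$}
\]
\item[(10)] If $H\to K$ in sort $0$ and $lb<D_{\bC}(H)$, then $D_{\bC}(H)\to D_{\bC}(K)$.
\item[(11)] Any move, with its effect on $lb$, may be made inside $K+(\cdot)$, $\omega(\cdot)$, $\varphi_{\bC}(\cdot)$, or $\varphi_{A+n}(\cdot)$ with $n\le\ell$.
\end{enumerate}
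A play makes its moves at times $0,1,2,\dots$.
\end{definition}

These are the rules of \cite{hydra} with $(\dagger)$ added, and with the range of $A$ in (6) made explicit. The plays from a position form a finitely branching elementary tree. For the empty context $e$, condition $(\dagger)$ always holds, because $o(A)+n+1<o(B)$.

\begin{proposition}\label{loop}
Without $(\dagger)$ there is an infinite play from $(T+T,\emptyset)$, where $T=\{B\}(0)$ and $B=d_\mu(0)$.
\end{proposition}
\begin{proof}
Call a position \emph{bad} if its hydra is built from $0$ and at least two occurrences of $T$ by sums and operations $\varphi_A$ with $A\in lb$, $A<B$. The initial position is bad. In a bad position, delete by necrosis all summands to the right of the last $T$. The hydra becomes $e(T)$, where $e$ is allowed in (9) and contains an occurrence of $T$. Move (9) with $C=0$, $n=0$ yields $\varphi_A(\varphi_A(e(0))\cdot2)$ with $A<B$, and this position is bad again.
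\end{proof}

\section{Provability}\label{prov}

From \cite{od} we quote the following theorem, with the usual uniformity of its proofs.

\begin{theorem}[Arai]\label{wo}
For each $\alpha<\Omega$, $\KPM$ proves that $O(\mu)$ is well ordered below $\alpha$. The existence of these proofs is verifiable in $\EA$.
\end{theorem}

Let $\sigma$ be regular or $0$. Define $S_\sigma\alpha$ by the clauses for $K_\sigma\alpha$, except that
\[
S_\sigma d_\tau\gamma=
\begin{cases}
\{d_\tau\gamma\}\cup S_\sigma\tau\cup S_\sigma\gamma&\text{if }\tau>\sigma,\\
S_\sigma\tau&\text{otherwise.}
\end{cases}
\]
Thus $S_0\alpha$ consists of all collapses occurring in $\alpha$. The next lemma serves for both the upper and the lower bound.

\begin{lemma}\label{bound}
Suppose that each $d_\tau\gamma\in S_\sigma\alpha$ satisfies $\gamma<\beta$ or $d_\tau\gamma<d_\tau\beta$. Then $K_\tau\alpha<d_\tau\beta$ for all $\tau>\sigma$.
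\end{lemma}
\begin{proof}
We use induction on $|\alpha|$. For $\sigma<\tau<\mu$ the definitions give $K_\tau\alpha\subseteq S_\sigma\alpha$. For $\sigma<\mu$, a member of $K_\mu\alpha$ either is some $d_\mu\gamma\in S_\sigma\alpha$, or has such a diagram as its subscript and lies below it. So it suffices to show $d_\tau\gamma<d_\tau\beta$ for $d_\tau\gamma\in S_\sigma\alpha$, and we may assume $\gamma<\beta$. As $S_\sigma\gamma\subseteq S_\sigma\alpha$, the induction hypothesis gives $K_\kappa\gamma<d_\kappa\beta$ for all $\kappa\ge\tau$. Apply (D3).
\end{proof}

Put $\Lambda_0=\mu\cdot2$ and $\Lambda_{k+1}=\omega^{\Lambda_k}$. Let $O_k$ be the set of diagrams all of whose subdiagrams, including the diagram itself, are below $\Lambda_k$.

\begin{corollary}\label{Ok}
For each $k$, $\KPM$ proves that $O_k$ is well ordered.
\end{corollary}
\begin{proof}
Lemma \ref{bound} with $\sigma=0$ gives $K_\tau\alpha<d_\tau\beta$ for all $\tau$ whenever $\alpha\in O_k$ and $\beta\ge\Lambda_k$. By (D3), $\alpha\mapsto d_\Omega(\Lambda_k\ns\alpha)$ embeds $O_k$ into the segment below $d_\Omega(\Lambda_k\cdot2)$. Use Theorem \ref{wo}.
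\end{proof}

\begin{lemma}\label{descent}
Every move lowers the value of the hydra, both sides being read in the same sort. The only exceptions replace $\omega(0)$ or $1\cdot1$ by $1$, and preserve the value.
\end{lemma}
\begin{proof}
We use induction on the generation of the move. Rules (1), (2) and (6) are immediate, since values of labels are strongly critical and below $\mu$. For (9) the claim is $(\dagger)$, and the operations in (11) are strictly increasing. In the other cases let $\eta$ be the value of the left side.

\emph{The left side is $\omega(\cdot)$, in (3) or (7).} The value of the right side is a sum of smaller powers and of terms bounded by the exponent of $\eta$. Since $\eta$ is additively principal and exceeds its exponent, the sum is below $\eta$.

\emph{The left side is $\varphi_{C+n}(\cdot)$, in (3), (5) or (7).} Then $\eta=\varphi\rho\zeta$ is closed under sums and under $\varphi\rho'$ for $\rho'<\rho$. The value of the right side is built by these operations from terms $\zeta'$ and $\varphi\rho\zeta'$ with $\zeta'<\zeta$.

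\emph{The left side is $D_{\bC}(\cdot)$, in (3), (4), (7) or (8).} Now $\eta$ is strongly critical, so it suffices to bound the labels and the $D$-terms on the right. The labels of the left side are below $\eta$ by (D1), and hence so is $A$ in (4). In (8), $o(A)<\eta$ by (D3), since $o(B)<\eta$ and $o(B)\ns1<\mu$. The value of each new $D$-term is a collapse $d_\mu\xi$, where $\xi$ is below the argument of $\eta$ and $K_\mu\xi$ consists of values of the labels just considered. Apply (D3).

\emph{Rule (10).} A move in sort $0$ introduces only labels from $lb$, and these are below $\eta$ by assumption. Use the induction hypothesis and (D3).
\end{proof}

The \emph{height} of a hydra of sort $0$ is the nesting depth of $\omega(\cdot)$ outside its labels. By induction on $j$, a hydra of height at most $j$ has value below $\Lambda_{j+1}$.

\begin{proof}[Proof of Theorem \ref{main}.2 and of $\leftarrow$ in Theorem \ref{main}.3]
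Let $j$ bound the heights of all hydras of sort $0$ occurring in $H_0$ or $lb_0$, including those inside labels. Every move preserves this bound. In particular, new labels are assembled from old labels and parts of the current hydra. So all values met in a play from $(H_0+n,lb_0)$ lie in $O_{j+1}$, independently of $n$.

Argue in $\KPM$. The sort of the whole hydra changes at most once, from $0$ to $1$. The exceptional moves of Lemma \ref{descent} reduce the number of subtrees $\omega(0)$ and $1\cdot1$, so only finitely many of them occur in succession. An infinite play would thus contradict Corollary \ref{Ok}. By K\"onig's lemma the tree of plays is finite. This proves part 2.

The argument is uniform in $H_0$. Hence $\EA$ verifies that $\KPM$ proves each $\Sigma^0_1$-sentence $F[H_0,\emptyset]{\downarrow}$, and $\RFN$ implies that all of them are true.
\end{proof}

\section{Unprovability}\label{unprov}

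\subsection{The system $Od(\mu)$}

The ordinal analysis \cite{pt} takes place in a subsystem $Od(\mu)$ of $O(\mu)$, in which every subdiagram $d_\sigma\alpha$ satisfies
\begin{equation}\label{nf}
\gamma<\alpha\quad\text{for all }d_\tau\gamma\in S_\sigma\sigma\cup S_\sigma\alpha.
\end{equation}
We let $Od(\mu)$ denote the set of all such diagrams.\footnote{Arai writes the condition as $\mathcal B_{>\sigma}(\{\sigma,\alpha\})<\alpha$; cf.\ \cite[Definition 2.1]{wf2}. That expression ignores a collapse $d_\tau\gamma$ inside the argument of some $d_\kappa\delta$ with $\sigma<\kappa<\tau$, but then $\gamma<\delta$ follows from the condition on $d_\kappa\delta$. We keep the presentation of diagrams in \cite{hydra}. Using a separate constant $\Omega$ and a Veblen function with fixed points amounts to renaming terms.}
We quote the finitary analysis of \cite{pt} in its usual arithmetical form, cf.\ \cite{FS}. The reduction of $\KPM$ used in \cite{hydra} rests on the same analysis.

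\begin{theorem}[Arai]\label{analysis}
\leavevmode
\begin{enumerate}
\item Over $\PRA$, $\RFN$ follows from the schema stating that no primitive recursive sequence, with parameters, descends forever in $Od(\mu)$ below $\Omega$.
\item If $f$ is provably total recursive in $\KPM$, there are $\alpha<\Omega$ and primitive recursive $g,h$, with all values of $h$ in $Od(\mu)$ below $\alpha$, such that $f(n)=g(n,N)$ for the least $N$ with $h(n,N+1)\not<h(n,N)$.
\end{enumerate}
\end{theorem}

Put $N_k=Od(\mu)\cap O_k$. This set is closed under subdiagrams.

\begin{lemma}\label{normal}
\leavevmode
\begin{enumerate}
\item If $d_\sigma\alpha<d_\sigma\beta\in Od(\mu)$, then $d_\sigma\alpha\le K_\sigma\beta$ or $\alpha<\beta$.
\item For each $\alpha<\Omega$ there is $k\ge2$ such that $N_k$ contains every member of $Od(\mu)$ below $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Otherwise $K_\sigma\beta<d_\sigma\alpha$ and $\beta<\alpha$. By \eqref{nf} and Lemma \ref{bound}, $K_\tau\beta<d_\tau\alpha$ also for all $\tau>\sigma$. Then (D3) gives $d_\sigma\beta<d_\sigma\alpha$.

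2. Take $k\ge2$ with $\alpha\in O_k$. Then $\alpha<d_\Omega\Lambda_k$ by Lemma \ref{bound} and (D2). We show by induction on length that every $\beta\in Od(\mu)$ below $d_\Omega\Lambda_k$ lies in $O_k$. By (D2) and (D3), $\Omega$ is the least regular diagram and collapses with larger subscripts are at least $\Omega$. So the only case to consider is $\beta=d_\Omega\gamma$. Part 1 gives $\gamma<\Lambda_k$. A collapse occurring in $\gamma$ either lies in $S_\Omega\gamma$, and then its argument is below $\gamma$ by \eqref{nf}, or occurs in a member of $K_\Omega\gamma$. The induction hypothesis applies to these members, as $K_\Omega\gamma<\beta$.
\end{proof}

\begin{lemma}\label{root}
Let $\sigma=d_\mu\gamma$, and let $\rho$ be $\sigma$ or some $d_\sigma\xi$. Then $K_\mu\gamma<\rho$. If $\beta<\gamma$ and $K_\mu\beta<\rho$, then $d_\mu\beta<\rho$.
\end{lemma}
\begin{proof}
For $\rho=\sigma$ these are (D1) and (D3). For $\rho=d_\sigma\xi$ apply (D2) as follows. Each $\delta\in K_\mu\gamma$ is below $\sigma$, and $K_\sigma\delta=\emptyset$ because $\sigma$ does not occur in $\delta$. Likewise $d_\mu\beta<\sigma$, and $K_\sigma d_\mu\beta=\bigcup_{\delta\in K_\mu\beta}K_\sigma\delta<\rho$ by (D1).
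\end{proof}

An \emph{atom} is a diagram of the form $\varphi\alpha\beta$ or $d_\sigma\alpha$. Let $E\alpha$ be the set of atoms reached by decomposing $\alpha$ through sums and powers. The \emph{index} $\pi^\circ$ of an atom is
\[
(\varphi\alpha\beta)^\circ=\omega^{\mu\cdot2+\alpha}+\beta,\qquad
(d_\mu\gamma)^\circ=\omega^{\mu\cdot3}\ns\gamma,\qquad
(d_\sigma\gamma)^\circ=\sigma^\circ\quad(\sigma<\mu).
\]
The members of $E\pi^\circ$ are proper subdiagrams of $\pi$. Distinct atoms have the same index only if, for a single $\sigma<\mu$, each is $\sigma$ or some $d_\sigma\xi$. For atoms $\pi,\rho$ we have
\begin{equation}\label{index}
E\pi^\circ<\pi,\qquad\text{and}\qquad \pi^\circ<\rho^\circ\ \&\ E\pi^\circ<\rho\ \Longrightarrow\ \pi<\rho.
\end{equation}
If $\pi$ is a collapse, this is Lemma \ref{root}, since $E\gamma$ and $K_\mu\gamma$ have the same strongly critical strict upper bounds. If $\pi=\varphi\alpha\beta$, it says that $\pi$ exceeds $\alpha,\beta$ and lies below any atom $\rho>\alpha,\beta$ which is strongly critical or is a $\varphi$-term with lexicographically greater arguments.

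\subsection{Labels associated with diagrams}

Fix $k\ge2$. We define labels $A_\pi$ for the atoms $\pi\in N_k$, together with hydras coding diagrams. For additively principal $\pi$ put $\log\pi=\pi$ if $\pi\le\mu$, and $\log\omega^\gamma=\gamma$. This map is strictly increasing. Set
\begin{gather*}
[\pi]_0=1\cdot A_\pi\ \text{ for atoms }\pi,\qquad[\mu]_0=1\cdot *_\mu,\\
[\pi_1+\dots+\pi_n]_{j+1}=\omega([\log\pi_1]_j)+\dots+\omega([\log\pi_n]_j),
\end{gather*}
where $n\ge0$ and $\pi_1\ge\dots\ge\pi_n$ are additively principal. Then $[\alpha]_{j+1}$ is defined for $\alpha\le\Lambda_j$ once the labels for $E\alpha$ are. Write $[\alpha]=[\alpha]_{k+1}$ and $\hat\alpha=o([\alpha])$.

Let $M$ be the label $d_\mu(\omega(\cdots\omega(1\cdot *_\mu+1\cdot *_\mu)\cdots))$ with $k+3$ occurrences of $\omega$. Its value is $\theta=d_\mu\Lambda_{k+3}$. Put
\[
X=\{\mu\}(\{*_\mu\}(0)),\qquad Z_\alpha=\omega(X+[\alpha]).
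\]
For an atom $\pi\in N_k$ we have $\pi^\circ<\Lambda_k$. By recursion on $|\pi|$ define
\[
A_\pi=
\begin{cases}
d_{A_\sigma}\bigl(\{0\}(D_M(Z_\gamma+\omega(0)\cdot2)\cdot2)\bigr)&\text{if }\pi=d_\sigma\gamma\text{ with }\sigma<\mu,\\[2pt]
d_\mu\bigl(Z_{\pi^\circ}+\{0\}(\omega(\{*_\mu\}(0))\cdot2)\bigr)&\text{otherwise.}
\end{cases}
\]
The fixed parts of these terms are simply what the productions in Lemma \ref{produce} leave behind. To compute $\bar\pi=o(A_\pi)$, put
\[
z_\gamma=\omega^{\mu\cdot2\,\#\,\hat\gamma},\qquad
u_\gamma=d_\mu(\theta\ns z_\gamma\ns2),\qquad
q_\gamma=\varphi0(u_\gamma\cdot2),\qquad
c=\omega^{\mu+1}\cdot2+1.
\]
In the two cases, respectively,
\[
\bar\pi=d_{\bar\sigma}(\bar\sigma\ns q_\gamma),\qquad\bar\pi=d_\mu(z_{\pi^\circ}\ns c).
\]
Since $Z_\alpha$ has height at most $k+2$, we have $z_\alpha\ns c<\Lambda_{k+3}$. Induction with (D1) and (D3) therefore gives $\bar\pi<\theta$. Another use of (D3) gives
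\begin{equation}\label{mono}
\hat\alpha<\hat\beta\ \Longrightarrow\ z_\alpha<z_\beta,\quad\theta<u_\alpha<u_\beta,\quad q_\alpha<q_\beta.
\end{equation}

\begin{lemma}\label{embed}
If $\pi<\rho$ are atoms in $N_k$, then $\bar\pi<\bar\rho$.
\end{lemma}
\begin{proof}
We use induction on $2^{|\pi|}+2^{|\rho|}$. Let $P$ be the set of atoms that are proper subdiagrams of $\pi$ or of $\rho$. The induction hypothesis covers all pairs from $P$, and all pairs obtained by replacing one of $\pi,\rho$ with a proper subdiagram of itself. Sums are compared lexicographically, so induction on the levels of the codes shows that $\alpha<\beta$ implies $\hat\alpha<\hat\beta$ whenever $E\alpha\cup E\beta\subseteq P$.

\smallskip
\noindent\textbf{Case 1:} $\pi^\circ\ne\rho^\circ$.
The diagram $d_\mu(z_{\pi^\circ}\ns c)$ is either $\bar\pi$ or the subscript of $\bar\pi$, and $K_\mu(z_{\pi^\circ}\ns c)=\{\bar\eta:\eta\in E\pi^\circ\}$. The same holds for $\rho$.

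If $\pi\le\eta$ for some $\eta\in E\rho^\circ$, then $\bar\pi\le\bar\eta<\bar\rho$ by the induction hypothesis and Lemma \ref{root}. Otherwise $E\rho^\circ<\pi$, so \eqref{index} excludes $\rho^\circ<\pi^\circ$. Hence $\pi^\circ<\rho^\circ$ and $z_{\pi^\circ}<z_{\rho^\circ}$. Each $\eta\in E\pi^\circ$ satisfies $\eta<\pi<\rho$, so $\bar\eta<\bar\rho$. Lemma \ref{root} now gives $\bar\pi\le d_\mu(z_{\pi^\circ}\ns c)<\bar\rho$.

\smallskip
\noindent\textbf{Case 2:} $\pi^\circ=\rho^\circ$.
Then $\pi=d_\sigma\alpha$ with $\sigma<\mu$. If $\rho=\sigma$, use (D1). So let $\rho=d_\sigma\beta$. We first claim that, for $E\delta\subseteq P$,
\begin{itemize}
\item[(i)] $K_{\bar\sigma}\hat\delta=\{\bar\eta:\eta\in K_\sigma\delta\}$;
\item[(ii)] each member of $S_{\bar\sigma}\hat\delta$ either is a collapse $d_\mu\xi\le\theta$, or is $\bar\eta$ or $u_\gamma$ for some $\eta=d_\kappa\gamma\in S_\sigma\delta$ with $\kappa<\mu$.
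\end{itemize}
All these sets are unions over $E\delta$, so we use induction on the length of an atom $\eta\in P$. If $\eta$ is a $\varphi$-term or has subscript $\mu$, then $\bar\eta<\theta$ has subscript $\mu$, and on both sides the recursion passes to the atoms in $E\eta^\circ$. Let $\eta=d_\kappa\gamma$ with $\kappa<\mu$. Then $\bar\kappa$ compares with $\bar\sigma$ as $\kappa$ does with $\sigma$, so the same defining clauses of $K$ and $S$ apply to $\eta$ and $\bar\eta$. Beyond the collapses in $\bar\kappa$ and $\hat\gamma$, the argument of $\bar\eta$ contains only $u_\gamma$ and $\theta$, both with subscript $\mu$. This proves the claim.

Write $\bar\pi=d_{\bar\sigma}a$ and $\bar\rho=d_{\bar\sigma}b$, where $a=\bar\sigma\ns q_\alpha$ and $b=\bar\sigma\ns q_\beta$. By (i), $K_{\bar\sigma}a$ and $K_{\bar\sigma}b$ are the images of $K_\sigma\alpha$ and $K_\sigma\beta$. If $\pi\le\eta\in K_\sigma\beta$, then $\bar\pi\le\bar\eta<\bar\rho$ and we are done.

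Otherwise $\alpha<\beta$ by Lemma \ref{normal}.1, so $a<b$ by \eqref{mono}. From $K_\sigma\alpha<\pi<\rho$ we get $K_{\bar\sigma}a<\bar\rho$. By (D3) it remains to verify the hypothesis of Lemma \ref{bound} for $S_{\bar\sigma}a$ and $b$. Apply (ii) to $\sigma$ and $\alpha$, and use \eqref{nf} for $\pi$. The members of $S_{\bar\sigma}a$ are of two kinds.
\begin{itemize}
\item Those with subscript $\mu$ are at most $\theta$, or equal $u_\gamma$ with $\gamma\le\alpha$. They lie below $u_\beta$, and $u_\beta<d_\mu b$ by (D1).
\item The others are $d_{\bar\kappa}(\bar\kappa\ns q_\gamma)$ with $\gamma<\alpha$. Their arguments lie below the additively principal diagram $q_\beta\le b$, since $\bar\kappa<\theta<q_\gamma<q_\beta$.\qedhere
\end{itemize}
\end{proof}

\section{Simulations}\label{sim}

Keep $k\ge2$ fixed. In the plays below, $lb$ consists of labels $A_\pi$, so $lb<M<D_M(H)$ for every $H$. Thus (10) always applies to $D_M$. Together with (11), it lets us make any move of sort $0$ at the right end of a hydra, under $D_M$ and any number of $\omega$'s. We write $\Rightarrow$ for a finite sequence of moves. A move possible at time $\ell$ is possible at all later times.

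\subsection{Descents and productions}

\begin{lemma}\label{step}
Let $\alpha<\beta\le\Lambda_k$ and $E\alpha\cup E\beta\subseteq N_k$. Suppose that $A_\pi\in lb$ for all $\pi\in E\alpha$, and that no sum in $\alpha$ has more than $\ell$ summands, where $\ell\ge1$. Then $[\beta]\Rightarrow[\alpha]+1$ from time $\ell$ on, without changing $lb$.
\end{lemma}
\begin{proof}
We prove this for $[\cdot]_j$ by induction on $j$. For $j=0$ it is move (2), by Lemma \ref{embed}. For $j+1$, write
\[
\beta=\delta+\pi+\cdots,\qquad\alpha=\delta+\rho_1+\dots+\rho_s,\qquad\pi>\rho_1\ge\dots\ge\rho_s,
\]
with common initial part $\delta$ and $s\ge0$. Delete the summands of $[\beta]_{j+1}$ after the one for $\pi$. We show
\[
\omega([\log\pi]_j)\Rightarrow[\rho_1+\dots+\rho_s]_{j+1}+1
\]
by induction on $s$. For $s=0$ use necrosis. Otherwise let $t\le\ell$ be the number of $\rho_i$ equal to $\rho_1$. The main induction hypothesis and (3) give
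\[
\omega([\log\pi]_j)\Rightarrow\omega([\log\rho_1]_j+1)\to\omega([\log\rho_1]_j)\cdot(t+1).
\]
Apply the hypothesis on $s$ to the last copy and $\rho_{t+1},\dots,\rho_s$.
\end{proof}

Put $Y=\omega(X+[\Lambda_k])$. The single hydra $D_M(Y)$ can produce any of our labels.

\begin{lemma}\label{produce}
Let $\pi\in N_k$ be an atom, and suppose that $A_\eta\in lb$ for every atom $\eta$ which is a proper subdiagram of $\pi$. From any time $\ell\ge|\pi|+3$ on,
\[
(D_M(Y),lb)\Rightarrow(0,lb\cup\{A_\pi\}).
\]
\end{lemma}
\begin{proof}
Let $\delta=\gamma$ if $\pi=d_\sigma\gamma$ with $\sigma<\mu$, and $\delta=\pi^\circ$ otherwise. By Lemma \ref{step}, (3) and necrosis,
\[
Y\Rightarrow\omega(X+[\delta]+1)\to Z_\delta+Z_\delta\Rightarrow Z_\delta+\omega(X).
\]
In the first case, $B=A_\sigma$ is a regular label in $lb$. Moves (1), (6) and (7) give
\[
\omega(X)\to\omega(\{*_\mu\}(0))\to\omega(\{B\}(0))\to\{B\}(\omega(0)\cdot2).
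\]
One more use of (7) brings the whole hydra to $\{B\}(D_M(Z_\gamma+\omega(0)\cdot2)\cdot2)$. Now (9), with empty context and $C=0$, produces $A_\pi$.

In the second case, (7) gives $\omega(X)\to\{\mu\}(\omega(\{*_\mu\}(0))\cdot2)$. Now (8), with $K=Z_\delta$ and $B=0$, produces $A_\pi$. In both cases delete the remaining hydra by necrosis.
\end{proof}

\subsection{Following a descending sequence}

Let $a_0(\ell)=\ell+1$ and $a_{r+1}(\ell)=a_r^{\ell+1}(1)$, where the exponent denotes iteration. These are the branches of the Ackermann function. They are increasing, and each primitive recursive function of $n,i$ is bounded everywhere by some $a_r(n+i)$, provably in $\PRA$.

\begin{lemma}\label{wait}
Starting at time $\ell$, the hydra $D_M(Y+r)$ can be led to $0$ so as to arrive at a time $\ge a_r(\ell)$, without changing $lb$.
\end{lemma}
\begin{proof}
For $r=0$ use necrosis. For $r+1$, make $\ell+1$ copies of $D_M(Y+r)$ by (3), and apply the induction hypothesis to them from right to left.
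\end{proof}

\begin{proposition}\label{follow}
Put
\[
H_{k,r}=D_M(Y+r+[\Lambda_k]+1)+D_M(Y+r).
\]
If $\alpha_0>\dots>\alpha_N$ lie in $N_k$ and $|\alpha_i|+3\le a_r(n+i)$ for all $i\le N$, then some play from $(H_{k,r}+n,\emptyset)$ has length at least $a_r(n+N)$.
\end{proposition}
\begin{proof}
Let $\alpha_{-1}=\Lambda_k$. By induction on $i\le N$ we reach the hydra
\[
D_M(Y+r+[\alpha_{i-1}]+1)
\]
at a time $\ell\ge a_r(n+i)$. For $i=0$, delete the $n$ ones singly and apply Lemma \ref{wait} to the second summand of $H_{k,r}$.

Suppose that stage $i<N$ has been reached. Let $s\le|\alpha_i|$ be the number of atoms occurring in $\alpha_i$. By (3), make $s+2\le\ell+1$ copies of $D_M(Y+r+[\alpha_{i-1}])$, and use them from right to left.
\begin{enumerate}
\item Cut each of the first $s$ copies down to $D_M(Y)$ by necrosis, and let it produce the label of one atom of $\alpha_i$ by Lemma \ref{produce}. Take shorter atoms first.
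\item Cut the next copy down to $D_M(Y+r)$. By Lemma \ref{wait}, remove it at a time $\ge a_r(\ell+1)\ge a_r(n+i+1)$.
\item In the remaining copy, turn $[\alpha_{i-1}]$ into $[\alpha_i]+1$ by Lemma \ref{step}. The labels needed are still in $lb$.
\end{enumerate}
This is stage $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
Take $\alpha,g,h$ for $f$ from Theorem \ref{analysis}.2, and $k$ for $\alpha$ from Lemma \ref{normal}.2. Choose $r$ so that $a_r(n+i)$ exceeds both $g(n,i)$ and $|h(n,i)|+3$ for all $n,i$. Given $n$, let $N$ be least with $h(n,N+1)\not<h(n,N)$. Proposition \ref{follow} gives
\[
F[H_{k,r}+n,\emptyset]\ge a_r(n+N)>g(n,N)=f(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $\rightarrow$ in Theorem \ref{main}.3]
Work in $\EA+\forall H_0\,F[H_0,\emptyset]{\downarrow}$. The tree of plays from any $(H_0,\emptyset)$ is then a finite object. Quantifiers over its plays are bounded, so the inductions on plays in this section are bounded inductions.

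For each fixed $r$, the relation $a_r(\ell)\le t$ is elementary, and Lemma \ref{wait} applied to plays from $D_M(Y+r)+n$ proves that $a_r$ is total. Hence $\PRA$ is available. So are the lemmas on diagrams, whose proofs use only induction on lengths.

Suppose that $h$ is primitive recursive and that, for some $n$, the sequence $h(n,0),h(n,1),\dots$ descends forever in $Od(\mu)$ below $\Omega$. By Lemma \ref{normal}.2 it stays in some $N_k$. Take $r$, depending only on $h$, with $|h(n,i)|+3\le a_r(n+i)$ for all $n,i$. Proposition \ref{follow} then gives arbitrarily long plays from $(H_{k,r}+n,\emptyset)$, a contradiction. Theorem \ref{analysis}.1 now yields $\RFN$.
\end{proof}

The plays constructed here never use (4) or (5), and they use (9) only with the empty context. Theorem \ref{main} therefore remains true if (4) and (5) are omitted, or if $(\dagger)$ is replaced by any stronger elementary condition that holds for the empty context.

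\end{document}
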